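\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4wide}

\title[Whittaker--Fourier coefficients on unitary groups]
{Whittaker--Fourier coefficients on unitary groups: a short proof of the reduction to a local identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stint}{\int^{st}}
\newcommand{\eisen}{\mathcal{E}}
\newcommand{\AF}{\mathcal{A}}
\newcommand{\desc}{\mathcal{D}}
\newcommand{\whit}{\mathcal{W}}
\newcommand{\Whit}{\mathbb{W}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\ubar}{\bar{\mathfrak{u}}}
\newcommand{\abs}[1]{\left|{#1}\right|}
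\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Working Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Lapid and Mao reduced their conjecture on Whittaker--Fourier coefficients of cusp forms on quasi-split unitary groups to a local identity.
We give a simpler proof of this reduction, under the same working assumptions, for even and odd unitary groups at once.
It uses neither the Ginzburg--Rallis--Soudry computation of the Whittaker coefficient of the descent nor any result on functorial lifting.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

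\section{Introduction}

In \cite{LM1} Lapid and Mao conjectured a formula for the size of the Whittaker--Fourier coefficient of a cusp form.
In \cite{LM2} they reduced the case of quasi-split unitary groups to a local identity.
The purpose of this note is to simplify the proof of that reduction.

We first recall the result. Let $E/F$ be a quadratic extension of number fields with quadratic character $\eta$.
Write $\A$ for the adeles of $F$ and $[H]=H(F)\bs H(\A)$ for an $F$-group $H$.
Let $G'$ be the quasi-split unitary group in $m$ variables, and let $\psi_{N'}$ be a non-degenerate character of $[N']$,
where $N'$ is a maximal unipotent subgroup. Using Tamagawa measures, for which $\vol[N']=1$ and $\vol[G']=2$, put
\[
\whit^{\psi_{N'}}(\phi,g)=\int_{[N']}\phi(ug)\psi_{N'}(u)^{-1}\,du,\qquad
(\phi,\phi^\vee)=\frac12\int_{[G']}\phi(g)\phi^\vee(g)\,dg.
\]
Let $\sigma$ be the descent to $G'$ of a representation $\pi=\pi_1\boxplus\dots\boxplus\pi_k$ of $\GL_m(\A_E)$ (see \S\ref{sec: descent}).
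The main result of \cite{LM2} (Theorems 5.5 and 8.6 there) says that certain purely local constants $c_{\pi_v}$ are well defined, and that
\begin{multline}\label{eq: main}
\whit^{\psi_{N'}}(\phi,e)\,\whit^{\psi_{N'}^{-1}}(\phi^\vee,e)=
2^{1-k}\Big(\prod_{v\in S}c_{\pi_v}^{-1}\Big)\frac{\Delta^S}{L^S(1,\pi,\As^-)}\times\\
\vol(N'(\OO_S)\bs N'(F_S))^{-1}\stint_{N'(F_S)}(\sigma(u)\phi,\phi^\vee)\psi_{N'}(u)^{-1}\,du
\end{multline}
for $\phi\in\sigma$ and $\phi^\vee\in\sigma^\vee$ unramified outside $S$.
Here $\Delta^S=\prod_{j=1}^mL^S(j,\eta^j)$ and $\stint$ is the regularized integral of \cite[\S2]{LM1}.
The conjecture thus becomes the assertion $\prod_vc_{\pi_v}=1$.
The result is conditional on two working assumptions, which we keep. For even $m$ both have since been proved; see the introduction of \cite{Mo1}.

The reduction is the starting point of Morimoto's proof of the conjecture \cite{Mo1,Mo2}, and the same scheme is used for other classical groups in \cite{LM3,Jo,LMM}.
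For odd $m$ and tempered $\sigma$, Beuzart-Plessis and Chaudouard \cite{BPC} obtained the conjecture from the relative trace formula.

The proof in \cite{LM2} treats the two parities of $m$ separately, and most of its work lies in the results it quotes.
From the book \cite{GRS} it takes three basic facts: the pole of an Eisenstein series, the cuspidality of the descent, and the unfolding of a Rankin--Selberg integral.
It also takes two of the final results of that book. One is the formula for the Whittaker coefficient of the descent (Theorems 9.5 and 9.7),
which must then be recast by a matrix computation. The other is the determination of the weak lift (Theorem 11.2).
Finally, it needs the convergence and the non-vanishing of the local descent integral, whose proofs are to be adapted from the metaplectic case,
and the unramified value of $\stint$.

Of all these we quote only the three basic facts, the first two of which are needed even to state the theorem.
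Three short arguments take the place of the rest.
\begin{enumerate}
\item The Whittaker coefficient of the descent is computed by exchanging pieces of degrees $d$ and $1-d$ in a single grading of the Lie algebra (Proposition \ref{prop: whit}).
The only input from representation theory is a matrix equation $X^m=0$.
The formula comes out in the required form, and it gives the non-vanishing of the descent, both global and local.
\item Convergence follows from one inequality between minors (Lemma \ref{lem: conv}).
\item The Satake parameters of the descent are read off from the unramified zeta integral, which is part of the working assumptions (Lemma \ref{lem: satake}).
\end{enumerate}

Several of the tools are borrowed. Root exchange is due to Ginzburg--Rallis--Soudry \cite[\S7.1]{GRS},
and so is the idea of killing Fourier coefficients of a residue by means of a degenerate principal series at one place.
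The exchange of whole graded pieces comes from Gomez--Gourevitch--Sahi \cite{GGS}, and our second chain of exchanges is close to a special case of \cite[Theorem B]{GGKPS}.
Estimating Whittaker functions through minors is a familiar device; cf.\ \cite[\S4]{LM3}.
The comparison of poles which concludes the proof is that of Lapid and Mao.

\section{Notation and preliminaries}

\subsection{Groups}
Write $m=2n$ or $m=2n+1$ with $n\ge1$, and put $\epsilon=(-1)^{m+1}$. A bar denotes the conjugation of $E/F$.
Let $\mathbf w$ be the antidiagonal permutation matrix of size $m$, and let $G$ be the unitary group of $\sm{}{\mathbf w}{\epsilon\mathbf w}{}$.
It acts on $E^{2m}$, whose standard basis we call $x_1,\dots,x_m,y_1,\dots,y_m$.
Let $P=MU$ be the stabilizer of $\langle x_1,\dots,x_m\rangle$, with the usual isomorphism $\varrho:\operatorname{Res}_{E/F}\GL_m\to M$.
Let $\bar U$ be opposite to $U$, and let $N\subset G$ be the upper unitriangular subgroup.
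Lie algebras are taken over $F$ and denoted by gothic letters.
We identify an element of $\ubar$ with its lower left block $T$, so that
\begin{equation}\label{eq: sym}
T_{i,j}=-\epsilon\,\bar T_{m+1-j,m+1-i}.
\end{equation}

Define a second basis of $E^{2m}$ by
\[
(a_i,b_i)=\begin{cases}(y_i,x_i)&i\le n,\\(x_i+y_i,\,x_i-y_i)&i=n+1,\ m\text{ odd},\\(x_i,y_i)&i>m-n.\end{cases}
\]
The span $\mathbb V_a$ of the $a_i$ is orthogonal to the span $\mathbb V_b$ of the $b_i$.
We take $G'\subset G$ to be the unitary group of $\mathbb V_b$, and $N'=N\cap G'$.
Let $V$ be the unipotent radical of the stabilizer of the flag $\langle y_1\rangle\subset\dots\subset\langle y_1,\dots,y_n\rangle$. Put
\[
\fk x=\{T\in\ubar:T_{i,j}=0\text{ whenever }j\le n+1\le i\},\qquad
\fk r=\fk n'\oplus(\fk v\cap\fk n)\oplus\fk x.
\]
For odd $m$, $\fk r$ is the Lie algebra of $R=VN'$, and we set $Z=0$ and $\xi=0$.
For even $m$, it is the Lie algebra of the stabilizer $R$ in $VN'$ of $\langle y_1,\dots,y_{n-1},x_1,\dots,x_n\rangle$.
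In this case we embed $Z=E^n$ in $\bar U$ by $z\mapsto\exp T$, where $T_{n,j}=-z_j$ for $j\le n$ and the entries not determined by \eqref{eq: sym} are zero.
We set $\xi=(0,\dots,0,1)\in Z$.
In both cases $V=(V\cap N)\exp(\fk x)Z$ and $VN'=RZ$, with unique factorization.

\subsection{Characters and the Weil representation}
Fix a non-trivial character $\psi$ of $E\bs\A_E$ with $\psi(\bar x)=\psi(-\epsilon x)$.
Let $\kappa=-\frac12$ for even $m$ and $\kappa=1$ for odd $m$. For $X\in\fk g$ put
\begin{gather*}
\lambda(X)=\sum_{i=1}^{m-1}X_{i,i+1}+\kappa X_{m+n,n+1},\qquad
\lambda''(X)=\sum_{i=n+1}^{m-1}X_{i,i+1}+\kappa X_{m+n,n+1},\\
\lambda'(X)=\sum_{i=1}^{n-1}X_{i,i+1}+\begin{cases}-\frac12X_{n,m+n+1}&m\text{ even},\\X_{n,n+1}&m\text{ odd}.\end{cases}
\end{gather*}
The rule $\exp X\mapsto\psi(\lambda(X))$ defines characters $\psi_N$ of $N$ and $\psi_R$ of $R$.
The first is trivial on $U$ and non-degenerate on $N\cap M$.
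Likewise, $\lambda'$ defines a character $\psi_{N'}$ of $VN'$ which is trivial on $V$ and non-degenerate on $N'$.

For even $m$, fix a Hecke character $\Upsilon$ of $E$ extending $\eta$.
Let $\omega$ be the Weil representation of $V\rtimes G'$ attached to $\psi^{-1}$ and $\Upsilon^{-1}$, realized on Schwartz functions on $Z$ as in \cite[\S4.2]{LM2}.
For odd $m$, put $\Upsilon=1$ and let $\omega$ be the character $\exp X\mapsto\psi(-\lambda''(X))$ of $V$, extended trivially to $G'$.
In both cases the action of $VN'$ is given by
\[
\omega(z)\Phi(\zeta)=\Phi(\zeta+z)\quad(z\in Z),\qquad\omega(\exp X)\Phi(0)=\psi(-\lambda''(X))\Phi(0)\quad(X\in\fk r).
\]
Matrix multiplication shows that $\psi(\lambda''(\Ad(\xi)X))=\psi(\lambda(X)-\lambda'(X))$. Hence
\begin{equation}\label{eq: weil}
\omega(rz)\Phi(\xi)=\psi_{N'}(r)\psi_R(r)^{-1}\Phi(\xi+z),\qquad r\in R,\ z\in Z.
\end{equation}

Our $V$, $G'$, $\psi_{N'}$ and $\omega$ are those of \cite{LM2}, conjugated by the Weyl element called $\gamma$ there.
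This removes $\gamma$ from all formulas and changes neither the descent nor the local constants.

\subsection{Representations of unitary type}\label{sec: pi}
Throughout, $\pi=\pi_1\boxplus\dots\boxplus\pi_k$ is an automorphic representation of $\GL_m(\A_E)$, realized on Eisenstein series.
The $\pi_i$ are pairwise inequivalent unitary cuspidal representations of groups $\GL_{n_i}(\A_E)$, each with a non-zero period over $\GL_{n_i}$ of $F$.
By \cite{FZ} this means that $L^S(s,\pi_i,\As^+)$ has a (simple) pole at $s=1$.
The Galois conjugate of $\pi$ is $\pi^\vee$, and the central character of $\pi$ is trivial on $\A^\times$. We have
\begin{align*}
L^S(s,\pi^\vee\times\pi)&=L^S(s,\pi,\As^+)L^S(s,\pi,\As^-),\\
L^S(s,\pi,\As^+)&=\prod_iL^S(s,\pi_i,\As^+)\prod_{i<j}L^S(s,\pi_i\times\pi_j^\vee).
\end{align*}
By \cite{JS,Sh}, both left-hand sides have a pole of order exactly $k$ at $s=1$.

We call a finite place $v\nmid2$ \emph{unramified} if $E/F$, $\pi$, $\psi$ and $\Upsilon$ are unramified at $v$.
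The letter $S$ always denotes a finite set of places outside of which all places are unramified (see Remark \ref{rem: S}).

\subsection{Induced representations}
Let $K_v$ be the standard maximal compact subgroup of $G(F_v)$, and $K'_v=K_v\cap G'(F_v)$.
Let $\tau$ be an irreducible generic representation of $\GL_m(E_v)$, with Whittaker model $\Whit(\tau)$.
We realize the normalized induction $\Ind(\Whit(\tau))$ from $P$ on left $(N,\psi_N)$-equivariant functions $W$ on $G(F_v)$.
Put $W_s(g)=\abs{\det h}^sW(g)$ for $g\in U\varrho(h)K_v$, where $\abs{\cdot}=\prod_{w\mid v}\abs{\cdot}_w$.
For unramified data, $W^\circ_\tau$ is the $K_v$-fixed vector with $W^\circ_\tau(e)=1$, and $\Phi_0$ is the characteristic function of $Z(\OO_v)$.

The intertwining operator $M(s)$ on $\Ind(\Whit(\pi_v))$ is the analytic continuation of
\[
(M(s)W)_{-s}(g)=\int_UW_s(\mathbf w_Uug)\,du,\qquad\mathbf w_U=\varrho(\diag(1,\epsilon,1,\epsilon,\dots))\sm{}{I_m}{\epsilon I_m}{}.
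\]
(The diagonal factor, left implicit in \cite{LM2}, makes $M(s)$ preserve $\psi_N$.)
Since $\pi_v$ is unitary and generic, its exponents are less than $\frac12$ in absolute value.
So $s=\frac12$ lies in Langlands' cone of convergence, and $M(s)$ is holomorphic and non-zero there.
At an unramified place the Gindikin--Karpelevich formula reads
\begin{equation}\label{eq: GK}
M(s)W^\circ_{\pi_v}=\frac{L(2s,\pi_v,\As^+)}{L(2s+1,\pi_v,\As^+)}W^\circ_{\pi_v}.
\end{equation}

At archimedean places we use smooth Fr\'echet representations of moderate growth, and the representation generated by a set of vectors is understood to be complete.
Eisenstein series are formed with smooth sections; see \cite{La}.

\subsection{Measures}\label{sec: measures}
Given $S$, we factor the Tamagawa measure of each unipotent group so that the integral points have volume one for $v\notin S$.
Then $\vol(N'(\OO_S)\bs N'(F_S))=1$.
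Multiplication by the Gram matrices identifies both $\fk g'$ and $\fk u$ with the space of $(-\epsilon)$-hermitian matrices of size $m$.
As in \cite{LM2}, we give $G'(F_v)$ the measure which corresponds in this way to that of $U(F_v)$.
For $v\notin S$ we get $\vol(K'_v)=\prod_{j=1}^mL(j,\eta_v^j)^{-1}$.
So the Tamagawa measure of $G'(\A)$ is the product of the local measures at $v\in S$ and the measure away from $S$ which gives $\prod_{v\notin S}K'_v$ the volume $1/\Delta^S$.

\section{Fourier coefficients and descent}

\subsection{Descent map}\label{sec: descent}
Let $\AF(\pi)$ be the space of functions on $M(F)U(\A)\bs G(\A)$ induced from $\pi$.
Taking the Whittaker coefficient $W^\varphi$ of $\varphi$ along $N\cap M$ identifies it with $\otimes_v\Ind(\Whit(\pi_v))$.
Let $\eisen(\varphi,s)$ be the Eisenstein series formed with $\varphi_s$.
For an automorphic form $\phi$ on $G(\A)$ and a Schwartz function $\Phi$ on $Z(\A)$ put
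\[
\desc(\phi,\Phi)(g)=\int_{[V]}\phi(ug)\sum_{\zeta\in Z(F)}\omega(ug)\Phi(\zeta)\,du,\qquad g\in G'(\A).
\]
This is a Fourier--Jacobi coefficient for even $m$ and a Gelfand--Graev coefficient for odd $m$.
The next proposition is all that we quote from the theory of the descent.

\begin{proposition}[Ginzburg--Rallis--Soudry]\label{prop: GRS}\hfill
\begin{enumerate}
\item \emph{(\cite[Theorem 2.1 and its proof]{GRS})}
The limit $\eisen_{-k}\varphi=\lim_{s\to\frac12}(s-\frac12)^k\eisen(\varphi,s)$ exists and is square-integrable.
Its constant term along $U$ is $\lim_{s\to\frac12}(s-\frac12)^k(M(s)\varphi)_{-s}$, where $M(s)$ is the global intertwining operator.
\item \emph{(part of \cite[Theorem 3.1]{GRS})} The functions $\desc(\eisen_{-k}\varphi,\Phi)$ are cuspidal.
\item \emph{(\cite[Theorems 10.3 and 10.4]{GRS})} For a cusp form $\phi'$ on $G'(\A)$ and $\operatorname{Re}s\gg0$,
\[
2\,(\desc(\eisen(\varphi,s),\Phi),\phi')=\int_{N'(\A)\bs G'(\A)}\whit^{\psi_{N'}^{-1}}(\phi',g)
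\int_{(V\cap N)(\A)\bs V(\A)}W^\varphi_s(ug)\,\omega(ug)\Phi(\xi)\,du\,dg.
\]
For factorizable data the right-hand side is the product of the corresponding local integrals.
\end{enumerate}
\end{proposition}

The \emph{descent} of $\pi$ is the representation $\sigma$ of $G'(\A)$ generated by all $\desc(\eisen_{-k}\varphi,\Phi)$.
We realize $\sigma^\vee$ on the complex conjugate functions.

\begin{assumption}[{\cite[4.2 and 7.1]{LM2}}]\label{as: irr}
For every $\psi$, the descent $\sigma$ is irreducible.
\end{assumption}

\subsection{Whittaker function of the descent}

\begin{proposition}\label{prop: whit}
Let $\phi=\eisen_{-k}\varphi$ and $\phi^{\fk n}(g)=\int_{[N]}\phi(ug)\psi_N(u)^{-1}\,du$. Then
\[
\whit^{\psi_{N'}}(\desc(\phi,\Phi),g)=\int_{Z(\A)}\Big(\int_{\fk x(\A)}\phi^{\fk n}(\exp(T)zg)\psi(-\lambda(T))\,dT\Big)\omega(g)\Phi(\xi+z)\,dz,
\]
where the inner integral is iterated over the diagonals of $T$.
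If $\phi^{\fk n}\not\equiv0$, then the left-hand side is non-zero for some right translate of $\phi$ and some factorizable $\Phi$.
\end{proposition}

The proof needs two lemmas. Fix a non-trivial character $\psi_F$ of $F\bs\A$, and identify $\fk g$ with its dual by the form $\tr(XY)$.
Define $f\in\fk g$ by $\psi(\lambda(X))=\psi_F(\tr fX)$ for $X\in\fk g(\A)$.
If $H\subset G$ is unipotent and $f'\in\fk g$ is orthogonal to $[\fk h,\fk h]$, put
\[
\phi^{\fk h,f'}(g)=\int_{[H]}\phi(hg)\psi_F(-\tr(f'\log h))\,dh,\qquad\phi^{\fk h}=\phi^{\fk h,f}.
\]

\begin{lemma}\label{lem: vanish}
Let $\phi=\eisen_{-k}\varphi$ and suppose that $\phi^{\fk h,f'}\not\equiv0$.
Then for some split place $v$ there is $X\in f'+\fk h^\perp(F_v)$ with $X^m=0$.
\end{lemma}

\begin{proof}
Take a split unramified place $v$ such that $\varphi$ is fixed by $K_v$.
Then $G(F_v)=\GL_{2m}(F_v)$, and $\Ind(\pi_v\abs{\det}^{1/2})$ is induced from unramified characters $\chi_i\abs{\cdot}^{\pm1/2}$, $i=1,\dots,m$.
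The $G(F_v)$-span of $\phi$ is a unitary subquotient generated by a spherical vector, so it is the spherical constituent.
It is therefore a subquotient of $\Pi=\Ind_Q^{\GL_{2m}}(\otimes_i\,\chi_i\circ\det)$, where $Q$ is the parabolic subgroup of type $(2,\dots,2)$.

Twisted Jacquet functors are exact. Hence $\Pi$ has a non-zero functional on which $H(F_v)$ acts by the character defined by $f'$.
By \cite[Theorems 6.9 and 6.15]{BZ}, some $H(F_v)$-orbit in $Q\bs\GL_{2m}(F_v)$ then carries an equivariant distribution.
So the character is trivial on $H\cap Q'$ for some conjugate $Q'$ of $Q$.
This means that $f'\in(\fk h\cap\fk q')^\perp=\fk h^\perp+\fk q'^\perp$.
Finally, $\fk q'^\perp$ is the nilradical of $\fk q'$, and all its elements satisfy $X^m=0$.
\end{proof}

\begin{lemma}[root exchange]\label{lem: exchange}
Let $\fk h_1,\fk h_2\subset\fk g$ be subalgebras with $f\perp[\fk h_i,\fk h_i]$, and let $\fk h_0=\fk h_1\cap\fk h_2$.
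Suppose that $\fk d=\fk h_1+\fk h_2$ consists of nilpotent matrices and that $[\fk d,\fk d]\subset\fk h_0$. Assume that the map
\[
\iota:\fk h_1/\fk h_0\to(\fk h_2/\fk h_0)^*,\qquad\iota(X)(Y)=\tr(f[X,Y])
\]
is injective, and that $\phi^{\fk h_2,f+f'}\equiv0$ for all $f'\in(\fk h_2/\fk h_0)^*$ outside its image. Then
\[
\phi^{\fk h_1}(g)=\int_{(\fk h_1/\fk h_0)(\A)}\phi^{\fk h_2}(\exp(X)g)\psi(-\lambda(X))\,dX,
\]
and the integral converges absolutely. Moreover, $\phi^{\fk h_1}\equiv0$ implies $\phi^{\fk h_2}\equiv0$.
\end{lemma}

\begin{proof}
For rational $X\in\fk h_1$, conjugation by $\exp X$ gives $\phi^{\fk h_2,f+\iota(X)}(g)=\phi^{\fk h_2}(\exp(X)g)$.
So the Fourier expansion of $\phi^{\fk h_0}$ along the compact abelian group $[H_2/H_0]$ is
\[
\phi^{\fk h_0}(g)=\sum_{X\in(\fk h_1/\fk h_0)(F)}\phi^{\fk h_2}(\exp(X)g).
\]
It converges absolutely and locally uniformly, since $\phi$ is smooth.
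Integrating over $[H_1/H_0]$ against the character gives the formula.
The transpose of $\iota$ is onto, so in the same way every term in the expansion of $\phi^{\fk h_0}$ along $[H_1/H_0]$ is a left translate of $\phi^{\fk h_1}$.
This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: whit}]
The theta series in $\desc(\phi,\Phi)$ equals $\sum_\zeta\omega(\zeta ug)\Phi(\xi)$, and $Z(F)$ is a set of representatives for $R(F)\bs VN'(F)$.
Unfolding it and using \eqref{eq: weil}, we get
\begin{equation}\label{eq: theta}
\whit^{\psi_{N'}}(\desc(\phi,\Phi),g)=\int_{Z(\A)}\phi^{\fk r}(zg)\,\omega(g)\Phi(\xi+z)\,dz.
\end{equation}
It remains to pass from $\fk r$ to $\fk n$.

\emph{The grading.}
Let $\fk g_d$ consist of the elements of $\fk g$ which map $\langle x_j,y_j\rangle$ into $\langle x_{j-d},y_{j-d}\rangle$ for all $j$.
Then $\fk g=\oplus_{\abs d<m}\fk g_d$, and $\fk r$ and $\fk n$ are graded.
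We have $f=f_0+f_1$ with $f_1\in\fk u_{-1}$ and $f_0\in\fk m_{-1}$, where $f_0x_j\in E^\times x_{j+1}$ for $j<m$.
For $\fk s\in\{\fk r,\fk n\}$ and $d\le1$ put
\[
\fk s^d=\fk s_{\ge d}+\fk g_{\ge2-d}.
\]
Thus $\fk s^{1-m}=\fk s$ and $\fk s^1=\fk g_{\ge1}$. We will apply Lemma \ref{lem: exchange} to consecutive terms of the chain
\[
\fk r=\fk r^{1-m},\ \dots,\ \fk r^0,\ \fk r^1=\fk n^1,\ \fk n^0,\ \dots,\ \fk n^{1-m}=\fk n.
\]

Each $\fk s$ has the form $\fk k_{\ge1}\oplus(\fk s\cap\fk p)$, where $\fk g=\fk k\oplus\fk p$ is the eigenspace decomposition of a graded involution.
For $\fk r$ take $\fk k$ to be the stabilizer of $\mathbb V_a$ and $\mathbb V_b$, and for $\fk n$ take $\fk k=\fk m$.
Fix $d\le0$ and put $l=1-d$. The sum and the intersection of $\fk s^d$ and $\fk s^{d+1}$ are
\[
\fk d=\fk k_{\ge1}+(\fk s\cap\fk p)_{\ge d}+\fk p_{\ge l},\qquad\fk h_0=\fk s_{>d}+\fk g_{>l}.
\]
Bracketing with $\fk k_{\ge1}$ preserves $\fk s$ and raises degrees.
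A bracket of elements of the last two summands of $\fk d$ lies in $\fk k$, and it either belongs to $\fk s$ or has positive degree. So it lies in $\fk k_{\ge1}$.
Hence $[\fk d,\fk d]\subset\fk h_0$.
The homogeneous elements of $\fk d$ are nilpotent (in degree $0$ they lie in $\fk s$) and form a set closed under brackets.
So all of $\fk d$ is nilpotent, by Engel's theorem in the form of \cite[Ch.~II, \S2]{Ja}.
Also $f\perp[\fk s^d,\fk s^d]$, because $f$ is orthogonal to $[\fk s,\fk s]$ and to $\fk g_{\ge2}$, and likewise for $\fk s^{d+1}$.
Only the conditions on $\iota$ are left to check.

\emph{From $\fk r^d$ to $\fk r^{d+1}$.}
Here $\fk p\simeq\operatorname{Hom}_E(\mathbb V_b,\mathbb V_a)$. Let $\fk p(i,j)\simeq E$ be the line which takes $b_j$ into $Ea_i$. It has degree $j-i$.
The space $\fk r\cap\fk p$ is the sum of the lines with $i<\frac m2$ or $i=\frac m2<j$. Therefore
\[
\fk h_1/\fk h_0=\fk r_d=\bigoplus_{l\le i<m/2}\fk p(i,i+d),\qquad
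\fk h_2/\fk h_0=\fk g_l/\fk r_l=\bigoplus_{l\le i'<m/2}\fk p(m-i',m-i'+l).
\]
The summands indexed by $i$ and $i'$ commute unless $i'\in\{i,i-1\}$.
For $i'=i$, the bracket of the elements with coordinates $z$ and $z'$ is the simple root vector in the unitary Lie algebra of $\mathbb V_a$ with
$a_{i+1}\mapsto cz\bar z'a_i$, for a constant $c\in F^\times$. On it $\psi\circ\lambda$ takes the value $\psi(\pm cz\bar z')$.
So $\iota$ is block triangular with invertible diagonal blocks, hence bijective.

\emph{From $\fk n^{d+1}$ to $\fk n^d$.}
Here $\fk h_1/\fk h_0=\ubar_l$ and $(\fk h_2/\fk h_0)^*=\fk u_d^*=\ubar_{l-1}$, and $\iota(T)=[f_0,T]$.
An element of $\ubar_l$ kills $x_1$, so if it commutes with $f_0$ it kills all $x_j$ and is zero.
Thus $\iota$ is injective. Its image is a hyperplane, since $\dim\ubar_j=m-j$ for $0\le j\le m$. The linear map
\[
\Lambda(Y)=\sum_{i+j=m-1}f_0^iYf_0^j
\]
vanishes on the image of $\iota$, because $f_0^m=0$. It does not vanish on $\ubar_{l-1}$:
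over a splitting field, the elementary matrix $Y:x_m\mapsto y_{m-l+1}$ has $\Lambda(Y)x_1=Yf_0^{m-1}x_1\ne0$.
So the image of $\iota$ is the kernel of $\Lambda$ on $\ubar_{l-1}$.

Now let $f'\in\ubar_{l-1}$ be such that $\phi^{\fk n^d,f+f'}\not\equiv0$. We must show that $\Lambda(f')=0$.
The space $(\fk n^d)^\perp=\fk m_{\ge0}+\ubar_{\ge l}+\fk u_{\ge-l}$ contains $f_1$. So Lemma \ref{lem: vanish} gives a matrix
\[
X=f_0+f'+f''+Y,\qquad f''\in\fk u_{-l},\quad Y\in\fk m_{\ge0}+\ubar_{\ge l}+\fk u_{>-l},
\]
over some $F_v$, with $X^m=0$. Give $x_j$ the weight $j$ and $y_j$ the weight $j+l-\frac12$.
Then $f_0$ raises weights by $1$, both $f'$ and $f''$ raise them by $\frac12$, and $Y$ does not raise them.
The component of $X^m$ which raises weights by $m-\frac12$ is therefore $\Lambda(f')+\Lambda(f'')$.
These two terms occupy different blocks, so $\Lambda(f')=0$.

\emph{Conclusion.}
Lemma \ref{lem: exchange} now applies along the whole chain.
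The successive integrations are over $\fk r_d=\fk x_d$ for $d\le0$ and $\ubar_l=\fk x_l$ for $l\ge1$. As $\bar U$ is abelian, they combine to
\[
\phi^{\fk r}(g)=\int_{\fk x(\A)}\phi^{\fk n}(\exp(T)g)\psi(-\lambda(T))\,dT.
\]
Moreover, $\phi^{\fk n}\not\equiv0$ implies $\phi^{\fk r}\not\equiv0$.
Both assertions follow from \eqref{eq: theta}, the second by taking $\Phi$ concentrated near $\xi$.
\end{proof}

\section{Reduction to a local identity}

\subsection{Explicit local descent}
Fix a place $v$. Until \S\ref{sec: theorem} we identify groups with their $F_v$-points.
For $\tau$ irreducible and generic, $W\in\Ind(\Whit(\tau))$ and $g\in G'$, put
\begin{equation}\label{eq: A}
\begin{split}
A(W,\Phi,g,s)&=\int_{V\cap N\bs V}W_s(ug)\,\omega(ug)\Phi(\xi)\,du\\
&=\int_Z\int_{\fk x}W_s(\exp(T)zg)\psi(-\lambda(T))\,\omega(g)\Phi(\xi+z)\,dT\,dz.
\end{split}
\end{equation}
For unramified data write $A_{\tau,s}=A(W^\circ_\tau,\Phi_0,\cdot,s)$.

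\begin{lemma}\label{lem: conv}
The integral \eqref{eq: A} converges absolutely, locally uniformly in $(g,s)$.
For unramified data, the support of the integrand lies in a compact set depending only on $g$, and $A_{\tau,s}(e)=1$.
For $g=e$ this integrand is the characteristic function of the integral points.
\end{lemma}

\begin{proof}
For $T\in\fk x$ write $\exp T\in N\varrho(t)K_v$ with $t=\diag(t_1,\dots,t_m)$, and let
\[
\beta=\max(1,\abs{t_1/t_2},\dots,\abs{t_{m-1}/t_m}).
\]
For each $w\mid v$, take the largest value of $\abs\cdot_w$ on the minors of all sizes of the last $i$ rows of $T$, including the empty minor $1$.
Let $\mu_i$ be the product of these maxima over $w$.
Computing the norm of the exterior product of the last $i$ rows of $\exp T$, we find $\mu_i\asymp\abs{t_1\cdots t_i}^{-1}$.
Here and in \eqref{eq: beta} the implied constants are $1$ if $v$ is finite.

The last $m-n$ rows of $T$ meet its first $n+1$ columns in a zero block.
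Hence a non-zero minor of those rows times a non-zero minor of those columns is, up to sign, a minor of $T$.
By \eqref{eq: sym} the columns in question mirror the last $n+1$ rows. So
\[
\mu_{m-n}\,\mu_{n+1}\le\mu_m.
\]
In terms of $t$ this says $\abs{t_1}^{-1}\ll\prod_{j=1}^n\abs{t_{j+1}/t_{m-n+j}}\le\beta^{n(m-n-1)}$.
Since $\abs{t_i}^{-1}\le\beta^{i-1}\abs{t_1}^{-1}$, we obtain
\begin{equation}\label{eq: beta}
\max_{i,j,w}\abs{T_{i,j}}_w\le\mu_m\ll\beta^{m^3}.
\end{equation}

Now we use that $W_s$ transforms on the left under a non-degenerate character of $N\cap M$.
If $v$ is finite and $h$ stays in a compact set, this bounds $\beta$ on the support of $W_s(\exp(T)h)$, in terms of the level of $W$ alone.
For unramified data and $h\in K_v$ it forces $\beta=1$. By \eqref{eq: beta} this proves the lemma for finite $v$.
If $v$ is archimedean, differentiation along the simple roots of $M$ and uniform moderate growth give
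\[
\abs{W_s(\exp(T)h)}\ll_j\mu_m^{c}\,\beta^{-j}\norm h^{c_j}\qquad\text{for all }j,
\]
locally uniformly in $s$, with $c$ independent of $j$.
By \eqref{eq: beta} this decreases rapidly in $T$. The Schwartz function absorbs the polynomial growth in $h=zg$.
\end{proof}

In particular, $A$ is entire in $s$, and $A_{\tau,s}(g)$ is continuous in the Satake parameters of $\tau$, since $W^\circ_\tau$ is.
By \eqref{eq: weil}, $A$ is left $(N',\psi_{N'})$-equivariant in $g$.
The \emph{local descent} $\desc_\psi^\Upsilon(\pi_v)$ is the representation of $G'$ generated by the functions $A(M(\frac12)W,\Phi,\cdot,-\frac12)$ with $W\in\Ind(\Whit(\pi_v))$.
This set of functions is stable under right translation.

\subsection{Local Shimura integrals}
Let $\rho$ be an irreducible $\psi_{N'}^{-1}$-generic representation of $G'$. For $W'$ in its Whittaker model put
\[
J(W',W,\Phi,s)=\int_{N'\bs G'}W'(g)A(W,\Phi,g,s)\,dg.
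\]

\begin{assumption}[{\cite[5.2 and 8.3]{LM2}}]\label{as: J}
The following hold for all generic $\tau$ and $\rho$.
\begin{enumerate}
\item $J$ converges absolutely for $\operatorname{Re}s\gg0$ and is meromorphic in $s$. At any given $s$ it is non-zero for some $W'$, $W$ and $\Phi$.
\item For unramified data, with $W^\circ_\rho$ spherical and $W^\circ_\rho(e)=1$,
\begin{equation}\label{eq: unram}
J(W^\circ_\rho,W^\circ_\tau,\Phi_0,s)=\vol(K'_v)\frac{L(s+\frac12,\rho\times\tau\Upsilon^{-1})}{L(2s+1,\tau,\As^+)}.
\end{equation}
\end{enumerate}
\end{assumption}

\begin{lemma}\label{lem: satake}
Let $v$ be unramified, and suppose that $A_{\pi_v,-1/2}$ generates an irreducible representation $\sigma_v$.
Then $L(s,\sigma_v^\vee\times\pi_v\Upsilon^{-1})=L(s,\pi_v^\vee\times\pi_v)$.
\end{lemma}

\begin{proof}
Let $\alpha_{w,i}$ ($w\mid v$, $1\le i\le m$) be the Satake parameters of an unramified generic $\tau$, and put $z_{w,i}=\alpha_{w,i}q_w^{-s-1/2}$.
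The quotient of $L$-factors in \eqref{eq: unram} is $p/\prod_{w,i}H_w(\rho,z_{w,i})$.
Here $H_w(\rho,X)$ is a polynomial of degree $m$ with constant term $1$, and
\[
p=\prod_i(1-z_{w,i})\prod_{i<j}(1-z_{w,i}z_{w,j})\quad(v\text{ inert}),\qquad
p=\prod_{i,j}(1-z_{w,i}z_{\bar w,j})\quad(v\text{ split}).
\]
By the Satake isomorphism, there is a polynomial $H_w(X)$ over the spherical Hecke algebra of $G'$ which acts on the spherical vector of each $\rho^\vee$ by $H_w(\rho,X)$.
It suffices to prove, for $\tau=\pi_v$, that
\begin{equation}\label{eq: hecke}
H_w(X)A_{\tau,-1/2}=\prod_i(1-X/\alpha_{w,i})\,A_{\tau,-1/2}.
\end{equation}
By \S\ref{sec: pi}, the parameters of $\pi_v$ come in pairs $\{\alpha,\alpha^{-1}\}$, with one member over each $w$ if $v$ is split.
If $v$ is inert and $m$ is odd there is one further parameter, equal to $1$.
We prove \eqref{eq: hecke} for all generic $\tau$ of this shape. By continuity we may assume that the parameters are distinct.
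Both sides have degree at most $m$ in $X$ and they agree at $X=0$. So it is enough to show that $H_w(\alpha_{w,i})A_{\tau,-1/2}=0$ for each $i$.

Consider the transform $B\mapsto\int_{N'\bs G'}W^\circ_\rho B$ on $K'_v$-fixed $(N',\psi_{N'})$-equivariant functions, with $\rho$ tempered and unramified.
By the Casselman--Shalika formula \cite{CS}, the values of $W^\circ_\rho$ at dominant cocharacters, normalized by the modulus character and viewed as functions of $\rho$,
are the irreducible characters of a compact group: $\operatorname{U}(m)$, $\operatorname{SO}(2n+1)$ or $\operatorname{USp}(2n)$.
So the transform is injective on $L^2$, and it turns $H_w(X)$ into multiplication by $H_w(\rho,X)$.
Take $\operatorname{Re}s$ so large that $J$ converges absolutely for the $\rho$ attached to the identity of that group.
Then $A_{\tau,s}\in L^2$, its character series converges uniformly, and its transform is given by \eqref{eq: unram}.

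Let $p_1(\tau,s)$ be the product of the factors of $p$ which involve $z_{w,i}$.
Let $\tau'$ be obtained from $\tau$ by moving the single parameter $\alpha_{w,i}$ to a general position, and let $z'_{w,i}$ be the new value of $z_{w,i}$. Then
\[
p_1(\tau',s)\,H_w(z_{w,i})A_{\tau,s}=p_1(\tau,s)\,H_w(z'_{w,i})A_{\tau',s}.
\]
Indeed, the two sides have the same transform for $\operatorname{Re}s\gg0$, and their values at any $g$ are entire in $s$.
At $s=-\frac12$ we have $p_1(\tau',s)\ne0$, whereas $p_1(\tau,s)=0$ by the shape of $\tau$. The lemma follows.
\end{proof}

\subsection{Main reduction theorem}\label{sec: theorem}
Following \cite{LM2}, call $\pi_v$ \emph{good} if the conditions below hold for every non-trivial character $\psi$ of $E_v$ with $\psi(\bar x)=\psi(-\epsilon x)$.
\begin{enumerate}
\item The representations $\desc_v=\desc_\psi^\Upsilon(\pi_v)$ and $\desc_v'=\desc_{\psi^{-1}}^{\Upsilon^{-1}}(\pi_v^\vee)$ are irreducible.
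\item $J(W',W,\Phi,s)$ is holomorphic at $s=\frac12$ for all $W'\in\desc'_v$, $W\in\Ind(\Whit(\pi_v))$ and $\Phi$.
\item There is a non-degenerate invariant pairing $[\cdot,\cdot]_v$ on $\desc_v'\times\desc_v$ such that
\[
J(W',W,\Phi,\tfrac12)=[W',A(M(\tfrac12)W,\Phi,\cdot,-\tfrac12)]_v.
\]
\end{enumerate}
By \cite[\S2]{LM1}, the regularized integral of a matrix coefficient of an irreducible generic representation
is a non-zero multiple of the product of the two Whittaker functionals, and the integral over $N'(F_S)$ is the product of the local ones.
So for good $\pi_v$ there is a constant $c_{\pi_v}\ne0$ such that
\begin{equation}\label{eq: c}
\stint_{N'(F_v)}[W',W''(\cdot\,u)]_v\,\psi_{N'}(u)^{-1}\,du=c_{\pi_v}W'(e)W''(e),\qquad W'\in\desc_v',\ W''\in\desc_v.
\end{equation}
This is the constant of \cite{LM2}. It depends on the Haar measures only through the ratio of those on $G'$ and $U$, which was fixed in \S\ref{sec: measures}.

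\begin{theorem}[Lapid--Mao]\label{thm: main}
Let $\pi$ and $S$ be as in \S\ref{sec: pi}, let $\sigma$ be the descent of $\pi$, and grant Working Assumptions \ref{as: irr} and \ref{as: J}.
Then every $\pi_v$ is good, and \eqref{eq: main} holds for all $\phi\in\sigma$ and $\phi^\vee\in\sigma^\vee$ fixed by $\prod_{v\notin S}K'_v$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm: main}}
Take $\varphi\in\AF(\pi)$ with $W^\varphi=\otimes W_v$, and $\Phi=\otimes\Phi_v$, where $(W_v,\Phi_v)=(W^\circ_{\pi_v},\Phi_0)$ for $v\notin S$. Put
\[
\phi=\desc(\eisen_{-k}\varphi,\Phi),\qquad A_v=A(M(\tfrac12)W_v,\Phi_v,\cdot,-\tfrac12),\qquad
r^S=\lim_{s\to\frac12}(s-\tfrac12)^k\frac{L^S(2s,\pi,\As^+)}{L^S(2s+1,\pi,\As^+)}.
\]
Note that $r^S\ne0$. When proving a statement about one place, we may enlarge $S$ to contain it.

\emph{The Whittaker coefficient.}
By Proposition \ref{prop: GRS}(1) and \eqref{eq: GK},
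\[
(\eisen_{-k}\varphi)^{\fk n}=r^S\prod_{v\in S}(M(\tfrac12)W_v)_{-1/2}\prod_{v\notin S}(W^\circ_{\pi_v})_{-1/2},
\]
which is non-zero for suitable $W_v$. By Lemma \ref{lem: conv}, the integral in Proposition \ref{prop: whit} therefore converges absolutely, and
\begin{equation}\label{eq: factor}
\whit^{\psi_{N'}}(\phi,g)=r^S\prod_{v\in S}A_v(g_v)\prod_{v\notin S}A_{\pi_v,-1/2}(g_v).
\end{equation}
By the same proposition this is non-zero for some $S$ and some data. So $\sigma=\otimes\sigma_v$ is generic.
Varying the data at one place, we see that $\desc_v$ is a non-zero invariant subspace of the Whittaker model of $\sigma_v$, hence equal to it.
By complex conjugation, $\desc'_v$ is the Whittaker model of $\sigma_v^\vee$. This proves condition (1).
Lemma \ref{lem: satake} now applies at every unramified place.

\emph{The inner product.}
Let $\phi^\vee\in\sigma^\vee$ be fixed by $K'_v$ for $v\notin S$, with Whittaker function $\prod_{v\in S}W'_v$ on $G'(F_S)$.
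Proposition \ref{prop: GRS}(3), \eqref{eq: unram}, Lemma \ref{lem: satake} and \S\ref{sec: measures} give
\[
(\desc(\eisen(\varphi,s),\Phi),\phi^\vee)=\frac1{2\Delta^S}\frac{L^S(s+\frac12,\pi^\vee\times\pi)}{L^S(2s+1,\pi,\As^+)}\prod_{v\in S}J(W'_v,W_v,\Phi_v,s).
\]
At $s=\frac12$ the left-hand side has a pole of order at most $k$, while the quotient of $L$-functions has one of order exactly $k$.
Each local factor can be made non-zero at $\frac12$, so none can have a pole there. This is condition (2).
The leading coefficient of $L^S(s+\frac12,\pi,\As^+)$ at $s=\frac12$ is $2^k$ times that of $L^S(2s,\pi,\As^+)$. Hence
\begin{equation}\label{eq: residue}
(\phi,\phi^\vee)=2^{k-1}\frac{L^S(1,\pi,\As^-)}{\Delta^S}\,r^S\prod_{v\in S}J(W'_v,W_v,\Phi_v,\tfrac12).
\end{equation}

On the other hand, $\sigma$ is irreducible. By \eqref{eq: factor} and Schur's lemma,
$(\phi,\phi^\vee)$ is a product over $v\in S$ of non-degenerate invariant pairings between $W'_v$ and $A_v$.
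Comparing with \eqref{eq: residue} one place at a time gives condition (3). Formula \eqref{eq: residue} now says that
\[
(\phi,\phi^\vee)=2^{k-1}\frac{L^S(1,\pi,\As^-)}{\Delta^S}\prod_{v\in S}[W'_v,W''_v]_v
\]
for any $\phi\in\sigma$ which is unramified outside $S$ and has Whittaker function $\prod_{v\in S}W''_v$ on $G'(F_S)$.
Replace $\phi$ by $\sigma(u)\phi$ and apply \eqref{eq: c} at each $v\in S$.
This gives \eqref{eq: main} for pure tensors, and hence in general by linearity and continuity.

\emph{Other additive characters.}
So far we have conditions (1)--(3) for the local components of all global characters $\psi(a\,\cdot)$, $a\in F^\times$.
Since $F^\times$ maps onto $F_v^\times/(F_v^\times)^2$, it remains to pass from $\psi_v$ to $\psi_v(b^2\,\cdot)$ with $b\in F_v^\times$.
Let $t\in G(F_v)$ act on $x_j$ and $y_j$ by $b^{m+1-2j}$.
It normalizes $M$, $U$, $N$, $V$ and $G'$, commutes with $\xi$ and $\mathbf w_U$, and multiplies $\lambda$, $\lambda'$ and $\lambda''$ by $b^2$.
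So conjugation by $t$ turns conditions (1)--(3) for $\psi_v(b^2\,\cdot)$ into the same conditions for $\psi_v$, with each section $W_s$ replaced by a fixed right translate.
The argument above applies unchanged to the corresponding right translate of the Eisenstein series. This proves the theorem. \qed

\begin{remark}\label{rem: S}
Two of our conditions on $S$ are tacit in \cite{LM2}.
The first is that $\Upsilon_v$ is unramified for $v\notin S$.
If $\Upsilon_v$ alone is ramified, then $\sigma_v$ is a ramified twist of an unramified representation. It has no $K'_v$-fixed vector, and there is nothing to prove.

The second is that $S$ contains the dyadic places also when $m$ is odd.
Since $a_{n+1}$ has hermitian norm $2$, this is what makes $K_v\cap G'(F_v)$ hyperspecial, with the volume used in \cite[\S8]{LM2}.
One may instead postulate \eqref{eq: unram} at a dyadic place as well, for a hyperspecial $K'_v$ relative to which $\psi_{N'}$ is unramified.
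Our proof then allows this place outside $S$, once $\phi$ and $A_{\tau,s}$ are averaged over $K'_v$.
Averaging does not change the transform in the proof of Lemma \ref{lem: satake}.
The value of the averaged $A_{\tau,s}$ at $e$ is the coefficient of the trivial character in the quotient of $L$-factors.
This is a power series in the $z_{w,i}$ which does not depend on the residue field, so it is still $1$.
\end{remark}

\end{document}
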